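\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[left=2.3cm,top=3cm,right=2.3cm,bottom=2.7cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\def\cF{\mathscr{F}}\def\cG{\mathscr{G}}\def\cE{\mathscr{E}}
\def\cO{\mathscr{O}}\def\cK{\mathscr{K}}
\def\bC{\mathbb{C}}\def\bE{\mathbb{E}}\def\bH{\mathbb{H}}\def\bL{\mathbb{L}}
\def\bM{\mathbb{M}}\def\bN{\mathbb{N}}\def\bP{\mathbb{P}}\def\bT{\mathbb{T}}
\def\bU{\mathbb{U}}\def\bV{\mathbb{V}}\def\bW{\mathbb{W}}
\def\PB{\widehat B}\def\wZ{\widetilde Z}\def\tp{\mathrm{top}}
\DeclareMathOperator{\codim}{codim}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Stab}{Stab}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\rank}{rank}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
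\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{exam}[lemm]{Example}
\newtheorem{qu}[lemm]{Question}
\numberwithin{equation}{section}

\begin{document}
\title{Theta factors of Albanese images and the geometric genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact K\"ahler manifold with $p_g(X)>0$. We show that the quotient of its Albanese image by the stabilizer is a product of theta divisors and of one further subvariety, whose codimension is at most $p_g(X)$. The bound is attained for every $p_g\geq 2$, and for $p_g=1$ the further factor is absent. We deduce the optimal bound for the irregularity in terms of the Albanese dimension and the geometric genus, and a Castelnuovo--de Franchis inequality with no hypothesis on irregular fibrations.
\end{abstract}
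\maketitle

\section{Introduction}

Chen, Jiang and Tian showed in \cite[Theorem 1.1]{CJT} that the Albanese image of a compact K\"ahler manifold $X$ with $p_g(X)=1$ has dimension at least $\frac12q(X)$, and that $X$ maps onto an ample divisor of an abelian variety unless $a_X\colon X\to A_X$ is surjective. They identified the image with a theta divisor when it is a proper subvariety, smooth in codimension $1$, and $A_X$ is simple. They also asked whether products of theta divisors account for all cases.

In this article we prove a structure theorem for every positive value of $p_g$, with no assumption on $A_X$ or on the singularities of the image. Let $G\subset A_X$ be the group of translations preserving $a_X(X)$, and put
\[
f\colon X\longrightarrow Z:=a_X(X)/G\ \subset\ B:=A_X/G .
\]
Thus $a_X(X)$ is the inverse image of $Z$, and the two have the same codimension. Theta divisors are always irreducible and of positive dimension.

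\begin{theo}\label{main}
Let $X$ be a compact K\"ahler manifold with $p_g(X)>0$. Then there are compatible decompositions
\[
B=A_1\times\cdots\times A_k\times B',\qquad Z=\Theta_1\times\cdots\times\Theta_k\times Z',
\]
where $k\geq0$, each $\Theta_i\subset A_i$ is a theta divisor, and
\[
\codim_{B'}Z'\leq p_g(X).
\]
The same holds with $h^0(X,\omega_X\otimes Q)$ in place of $p_g(X)$, for any torsion $Q\in\Pic^0(X)$ for which this number is positive.
\end{theo}

The bound is attained for all $p_g\geq 2$, and $G$ cannot be replaced by its neutral component (Examples \ref{sharp} and \ref{finite}). For $p_g=1$ the last factor disappears.

\begin{theo}\label{genusone}
Let $X$ be a compact K\"ahler manifold with $p_g(X)=1$, and let $s=\codim_{A_X}a_X(X)$. Then
\begin{itemize}
\item[(1)] $G$ is connected, and $Z\subset B$ is a product of $s$ theta divisors;
\item[(2)] $f$ has connected fibers, and $f_*\omega_X\simeq\omega_Z\otimes Q$ for a torsion $Q\in\Pic^0(B)$.
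\end{itemize}
\end{theo}

This contains Theorems 1.1 and 1.2 of \cite{CJT}. We also answer \cite[Question 4.1]{CJT} for all direct summands of higher direct images of canonical bundles (Corollary \ref{question}). That question is posed for an axiomatically defined class of sheaves, and we make no claim about sheaves which only satisfy the axioms.

The inequality of \cite{CJT} is the first case of the following one, which is optimal for all $d$ and $p_g$.

\begin{coro}\label{irregularity}
Let $X$ be a compact K\"ahler manifold with $p_g(X)>0$ and $d=\dim a_X(X)>0$. Then
\[
q(X)\leq 2d+p_g(X)-1 .
\]
Equality holds if and only if $a_X(X)\subset A_X$ is a product of $d-1$ curves of genus $2$ and one curve of genus $p_g(X)+1$, each embedded in its Jacobian.
\end{coro}

Taking $Q$ general in Theorem \ref{main} gives a second consequence.

\begin{coro}\label{cdf}
Let $X$ be a compact K\"ahler manifold of maximal Albanese dimension with $\chi(\omega_X)>0$, and let $k$ be the number of theta factors of $Z$. Then
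\[
\chi(\omega_X)\geq q(X)-\dim X-k .
\]
\end{coro}

Pareschi and Popa \cite{PP} proved $\chi(\omega_X)\geq q(X)-\dim X$ for manifolds without irregular fibrations; see also \cite{LP}. By Corollary \ref{cdf}, once $\chi(\omega_X)>0$, theta factors are the only obstruction to their inequality. The model is Beauville's theorem \cite{Be} that a surface of general type with $p_g=2q-4$ is birational to a product of two curves, one of genus $2$. For $\chi(\omega_X)=1$, products of theta divisors were characterized by Hacon and Pardini \cite{HP} when $q=2\dim X$, and by Jiang, Lahoz and Tirabassi \cite{JLT} when the Albanese image is of general type and smooth in codimension $1$. The role of that last hypothesis is the subject of a question of Pareschi \cite[Question 4.6]{JLT}, which \cite[Question 4.1]{CJT} generalizes.

As in \cite{HP,JLT,CJT}, we argue by induction, using the fibration attached to a component of a cohomological support locus. The numerical estimates come from the derivative complex, as in \cite{EL,LP}, which we split according to monodromy. The main difficulty is to show that the fibration is a product when these estimates are too weak. In Section 3 we prove that a certain Higgs field on a unitary bundle of holomorphic forms is normal, and deduce that the fibers are translates of each other. In Section 4 we construct such bundles. The Higgs field is a relative of the adjoint forms of Pirola and Zucconi \cite{PZ}, whose connection with the unitary part of the Hodge bundle is studied in \cite{PT,RZ}. Section 5 contains the induction and Section 6 the applications.

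\section{Notation and preliminaries}

\subsection{Subvarieties with trivial stabilizer}
A fibration is a surjective morphism with connected fibers. We write $\PB=\Pic^0(B)$, and we translate subvarieties whenever convenient. Theta divisors are normal with rational singularities \cite[Theorem 1]{EL}.

By Ueno's theorem \cite[Theorem 10.9]{U}, a subvariety of a torus is of general type if and only if its stabilizer is finite, and it then generates an abelian variety. Such a subvariety is not covered by translates of nonzero abelian subvarieties. Hence the general fibers of any fibration of a desingularization are again of general type.

We call $Z\subset B$ \emph{tight} if $\Stab(Z)=0$ and the map $\wZ\to B$ from a desingularization is the Albanese morphism of $\wZ$. A tight subvariety of codimension $0$ is a point. A \emph{product decomposition} is a pair of compatible decompositions $B=B_1\times B_2$ and $Z=Z_1\times Z_2$. If $Z$ is tight, so are the factors.

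\begin{lemm}\label{tight}
\begin{itemize}
\item[(1)] For any compact K\"ahler manifold $X$, the subvariety $Z\subset B$ of the introduction is tight.
\item[(2)] Two product decompositions of a tight subvariety have a common refinement.
\item[(3)] Let $Z\subset B$ be tight, let $h\colon\wZ\to Y$ be a fibration onto a smooth projective variety, and let $F_y\subset B$ be the image of $h^{-1}(y)$. Assume that the pairs $(y,y')$ for which $F_{y'}$ is a translate of $F_y$ are Zariski dense in $Y\times Y$. Then $h$ is birationally the second projection of a product decomposition $Z=F\times Z_1$.
\end{itemize}
\end{lemm}

\begin{proof}
(1) Clearly $\Stab(Z)=0$. The meromorphic map $X\dashrightarrow\wZ$ induces a surjection $A_X\to A_{\wZ}$. It is constant on a general $G$-orbit in $a_X(X)$, so it kills $G$. The resulting map $B\to A_{\wZ}$ is inverse to $A_{\wZ}\to B$.

(2) Assume $0\in Z$. Product decompositions correspond to idempotents $e\in\End(B)$ with $eZ+(1-e)Z=Z$. Let $e,e'$ be two of them, and let $x\in eZ$ and $y\in(1-e)Z$. Since $x+y$ and $y$ lie in $Z$, so does $e'(x+y)+(1-e')y=e'x+y$. Therefore $(1-e)e'x$ stabilizes $(1-e)Z$, hence $Z$, and so it is zero. As $eZ$ generates $eB$, we get $(1-e)e'e=0$. By symmetry $ee'(1-e)=0$. Thus $e$ and $e'$ commute, which gives the refinement.

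(3) The set of such pairs is constructible, so the general $F_y$ is a translate of a fixed $F$. We have $\Stab(F)\subset\Stab(Z)=0$, so $F_y=F+s(y)$ for a unique rational map $s\colon Y\dashrightarrow B$. Then $(x,y)\mapsto x+s(y)$ is a birational map $F\times Y\dashrightarrow Z$ over $Y$. Taking Albanese varieties and Albanese images gives the decomposition.
\end{proof}

By (2), a tight subvariety can be written uniquely as $Z=\Theta_1\times\cdots\times\Theta_k\times Z'$, where $Z'\subset B'$ has no factor which is a theta divisor. We call the $\Theta_i$ the \emph{theta factors} of $Z$, and we put
\[
c(Z)=\codim_BZ,\qquad c'(Z)=\codim_{B'}Z'=c(Z)-k .
\]

\subsection{Hodge sheaves of geometric origin}
Let $f\colon X\to Z$ be a surjective morphism of relative dimension $d$ from a compact K\"ahler manifold to a projective variety. We allow finite disjoint unions of such morphisms. A \emph{variation} on $Z$ will mean a direct summand $\bV$ of one of the polarizable complex variations of Hodge structure $R^{d+l}f_*\bC$, $l\geq0$, on a dense Zariski open set. Its Hodge bundle of type $(d,l)$ is denoted by $\bV^{\tp}$.

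By Saito's theory \cite{S1,S2,PPS}, $\bV$ determines a direct summand $S(\bV)$ of $R^lf_*\omega_X$. It is torsion-free on $Z$ and generically equal to $\omega_Z\otimes\bV^{\tp}$. We call $S(\bV)$ a \emph{Hodge sheaf} and write $\chi(\bV)=\chi(Z,S(\bV))$. For instance $S(\bC)$ is the direct image of $\omega_{\wZ}$. Variations are stable under tensor products and under twists by torsion line bundles, as one sees from fiber products and \'etale covers.

Variations are semisimple, and the Hodge decomposition of an irreducible one is determined by the local system, up to a shift \cite[1.12--1.13]{D}. In particular, if the monodromy is unitary, then the Hodge bundles and the Hodge metric are flat. A local subsystem contained in $\bV^{\tp}$ is unitary. Irreducible variations are tacitly assumed to have $\bV^{\tp}\neq0$.

We use the following known results.

\begin{itemize}
\item[(H1)] (\cite{K,S2}) Let $h\colon Z\to Y$ be surjective, with general fiber $F$ of dimension $j$, and let $\bH^i$ be the local system of the groups $IH^i(F,\bV)$. The $\bH^{j+i}$ are variations on $Y$, and
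\[
\mathbf Rh_*S(\bV)\simeq\bigoplus_{i=0}^jS(\bH^{j+i})[-i].
\]
So we may pass freely between birational models. Hard Lefschetz identifies $\bH^{j+i}$ with $\bH^{j-i}$. In particular, if $R^jh_*S(\bV)\neq0$, then $\bV|_F$ has a nonzero flat section lying in $\bV^{\tp}$.

\item[(H2)] (\cite{GL1,GL2,W,PPS}) Let $Z\to B$ be a morphism to an abelian variety, generically finite onto its image, and let $\cF\neq0$ be a Hodge sheaf. Then
\[
V^i(\cF)=\{P\in\PB\mid H^i(Z,\cF\otimes P)\neq0\}
\]
is a finite union of torsion translates of abelian subvarieties of codimension $\geq i$. Hence $\chi(\cF)\geq0$. If $\chi(\cF)=0$, then $\cF$ is not M-regular: for some $i>0$, $V^i(\cF)$ has a component $P+\PB_2$ of codimension $i$.

\item[(H3)] (\cite[\S3]{GL2}) In the same situation, let $P\in\PB$ and $v\in H^1(B,\cO_B)$. If $P\otimes\exp(tv)\notin V^i(\cF)$ for small $t\neq0$, then the complex $(H^\bullet(Z,\cF\otimes P),\cup v)$ is exact in degree $i$. (For $\omega_X$, the cohomology of this complex has the dimension of the cohomology at $P\otimes\exp(tv)$. One inequality holds for any complex of sheaves, so the equality passes to direct summands of $\mathbf Rf_*\omega_X$.)

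\item[(H4)] (\cite{Pe}) If $Z$ is normal and $C\subset Z$ is a general complete intersection curve, then $(S(\bV)\otimes\omega_Z^{-1})|_C$ is the upper canonical extension of $\bV^{\tp}|_C$. Its degree is nonnegative. If the degree is zero, then $\bV^{\tp}|_C$ is a flat subbundle.
\end{itemize}

In the last case of (H2), let $r\colon Z\to B_2$ be the induced map. By (H1) and generic vanishing on $B_2$, we have $R^ir_*(\cF\otimes P)\neq0$. So the general fibers of $r$ have dimension $i$, and the image of $Z$ is fibered by tori. Hence \emph{a nonzero Hodge sheaf on a subvariety of general type has $\chi>0$}.

Generic vanishing on a fiber, together with torsion-freeness, also shows the following. For $Z$ as in (H2), any $h$ as in (H1), and a general torsion $Q\in\PB$,
\begin{equation}\label{genvan}
R^ih_*(\cF\otimes Q)=0\qquad(i>0).
\end{equation}

In (H1), the isotypic decomposition gives
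\begin{equation}\label{isotypic}
R^ih_*S(\bV)=\bigoplus_{\bU}S(\bU)\otimes M^i_{\bU}(\bV),
\qquad\text{and we put}\quad m_{\bU}(\bV)=\sum_i(-1)^i\dim M^i_{\bU}(\bV).
\end{equation}
Here $\bU$ runs over the irreducible variations on $Y$. Cup product with $v\in H^1(B,\cO_B)=H^{0,1}(B)$ is a morphism of variations of Hodge structure. It therefore acts on \eqref{isotypic} through linear maps $M^i_{\bU}(\bV)\to M^{i+1}_{\bU}(\bV)$.

\subsection{Square integrable forms}\label{L2}
Let $X$ be smooth projective of dimension $n$. Let $\bE$ be a variation defined outside a simple normal crossing divisor, possibly tensored with a unitary local system on $X$. Give the complement a K\"ahler form $\kappa$ of Poincar\'e type. This metric is complete, and smooth forms on $X$ are bounded for it.

Number the Hodge bundles by types $(-p,p)$, $p\geq0$, with $\bE^{\tp}$ of type $(0,0)$, and grade $\bE$-valued forms by total type. The flat connection splits as $D'+D''$, of types $(1,0)$ and $(0,1)$. We write $\{\,,\}$ for the sesquilinear pairing of forms given by the polarization.

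By \cite{CKS,KK}, the $L^2$-cohomology is $IH^*(X,\bE)$. It is represented by harmonic forms, and the K\"ahler identities and Hodge--Riemann relations hold. So does the $D'D''$-lemma: a smooth closed $L^2$ form of pure type with zero class is $D'D''\sigma$, with $\sigma$ smooth and $\sigma,D''\sigma\in L^2$. Completeness justifies integration by parts.

Let $E^i(X,\bE)$ be the space of closed $L^2$ forms of type $(i,0)$. These are holomorphic $i$-forms with values in $\bE^{\tp}$, and they are the harmonic forms of that type. We have $E^n(X,\bE)=H^0(X,S(\bE))$. More generally, $E^{n-i}(X,\bE)\simeq H^i(X,S(\bE))$ by hard Lefschetz.

Given a fibration of $X$ with general fiber $F$, the invariant cycle theorem lifts every monodromy invariant class in $IH^i(F,\bE)$ to $X$. Restriction preserves types. Hence an invariant element of $E^i(F,\bE)$ lifts to $E^i(X,\bE)$.

\section{Unitary systems of forms over a curve}

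In this section $X$ is a smooth projective variety of dimension $j+1\geq2$, and $h\colon X\to C$ is a fibration onto a curve. We fix a variation $\bV$ on $X$ as in \ref{L2}. We also fix a morphism $a\colon X\to B$ to an abelian variety which maps the general fiber $F$ birationally onto a subvariety of general type. Pull-backs to $X$ are omitted from the notation.

\begin{defi}\label{system}
Let $\eta\in H^0(B,\Omega^1_B)$. An \emph{$\eta$-system} consists of a unitary local system $\bL$ on $C$, a form $\Psi\in E^j(X,\bV\otimes\bL^\vee)$ and a section $\varphi\in H^0(C,\omega_C\otimes\End\bL^\vee)$ such that
\begin{itemize}
\item[(a)] for general $y\in C$ and $F=h^{-1}(y)$, the form $\Psi|_F$ embeds $\bL_y$ isometrically in the orthogonal complement of $\eta\wedge E^{j-1}(F,\bV)$ in $E^j(F,\bV)$;
\item[(b)] $\eta\wedge\Psi=\varphi\wedge\Psi$.
\end{itemize}
\end{defi}

\begin{lemm}\label{normal}
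For every $\eta$-system, $R:=\varphi\wedge\varphi^*+\varphi^*\wedge\varphi$ vanishes. In other words, $\varphi$ is locally a normal matrix times $dy$.
\end{lemm}

\begin{proof}
We drop wedge signs. Put $E^i=E^i(X,\bV\otimes\bL^\vee)$, and let $E^i_0$ be the subspace of forms vanishing on the general fibers. The operators
\[
u=\eta-\varphi,\qquad u^*=\bar\eta-\varphi^*
\]
are bounded, of types $(1,0)$ and $(0,1)$. They anticommute with $D'$ and $D''$, and they are adjoint for $\{\,,\}$ up to sign. Moreover
\[
u^2=0,\qquad u\Psi=0,\qquad uu^*+u^*u=R .
\]
Let $b,b'$ be smooth $\End\bL^\vee$-valued forms on $C$ whose degrees add up to $2$, and let $\tau\in E^{j-1}$. Integrating along the fibers and using (a), we get
\begin{equation}\label{fubini}
\int_X\{b\Psi,b'\Psi\}=\epsilon\int_C\tr(b\,b'^*),\qquad
\int_X\{b\Psi,b'\eta\tau\}=0,
\end{equation}
where $\epsilon\neq0$ depends only on the degrees.

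\emph{Step 1.} Changing $\Psi$ by an element of $uE_0^{j-1}$ preserves (a) and (b), so we may assume that $\Psi$ is orthogonal to this space. Then the functional $\tau\mapsto\int\kappa\{u^*\Psi,\tau\}$ on $E^{j-1}$ vanishes on $E_0^{j-1}$.

Let $\nu$ be a volume form on $C$. Up to a constant, $\int\kappa\,\nu\{\,\cdot\,,\cdot\,\}$ is a semidefinite Hermitian form on $E^{j-1}$ with kernel $E^{j-1}_0$. Hence there is $\Psi'\in E^{j-1}$ such that
\[
\gamma=u^*\Psi-\nu\Psi'
\]
pairs to zero with $\kappa E^{j-1}$. The form $\gamma$ is closed of type $(j,1)$ and $\dim X=j+1$, so this says that its class is primitive. By \eqref{fubini} the cross terms in $\int\{\gamma,\gamma\}$ vanish, and
\[
\int_X\{\gamma,\gamma\}=\pm\int_X\{uu^*\Psi,\Psi\}=\pm\epsilon\int_C\tr R=0 .
\]
By the Hodge--Riemann relations the class of $\gamma$ is zero. Write $\gamma=D'D''\sigma$.

\emph{Step 2.} Applying $u$ gives
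\[
R\Psi-\nu\eta\Psi'=D'D''(u\sigma).
\]
Pair this with the closed form $\eta\Psi'$. By \eqref{fubini} we get $\int\nu\{\eta\Psi',\eta\Psi'\}=0$. So $\eta\Psi'$ vanishes on the fibers, that is, $\nu\eta\Psi'=0$. Therefore
\begin{equation}\label{exact}
R\Psi=D'D''(u\sigma),\qquad \eta u^*\Psi=D'D''(\eta\sigma).
\end{equation}
Pairing the first identity with $s\Psi$, for a flat endomorphism $s$ of $\bL^\vee$, gives $\int_C\tr(Rs^*)=0$. By Hodge theory on $C$, we can write $R=\partial\bar\partial g$ with $g$ a smooth self-adjoint section of $\End\bL^\vee$.

\emph{Step 3.} Put $\rho=g\Psi-u\sigma$. Then $D'D''\rho=0$ by \eqref{exact}, and $u\rho=(g\varphi-\varphi g)\Psi$. Using (b) and \eqref{exact}, and integrating by parts twice, we find
\[
\int_X\{u\rho,\varphi\Psi\}=\int_X\{u\rho,\eta\Psi\}
=\pm\int_X\{\rho,\eta u^*\Psi\}=\pm\int_X\{\rho,D'D''(\eta\sigma)\}=0 .
\]
By \eqref{fubini}, this means that
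\[
0=\int_C\tr\big((g\varphi-\varphi g)\varphi^*\big)=\int_C\tr(gR)=-\int_C\tr\big(\partial g\,(\partial g)^*\big).
\]
Hence $\partial g=0$ and $R=0$.
\end{proof}

\begin{prop}\label{translates}
Assume that there are a dense Zariski open set $X^*\subset X$ and an integer $r$ with the following property. For general $\eta$ there is an $\eta$-system with $\rank\bL\leq r$ such that, on each fiber $F$, the form $\Psi|_F$ is nonzero at all zeros of $\eta|_F$ in $X^*$. Then the images in $B$ of the general fibers of $h$ are translates of each other.
\end{prop}

\begin{proof}
Write $\varphi$ in a flat unitary frame on the universal cover of $C$. Where the number of distinct eigenvalues is maximal, the spectral projectors $e_i$ are holomorphic. They are self-adjoint by Lemma \ref{normal}, hence constant. So $\varphi=\sum\lambda_ie_i$ everywhere, with holomorphic $1$-forms $\lambda_i$, and $\pi_1(C)$ permutes the $e_i$.

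There are only finitely many homomorphisms from $\pi_1(C)$ to the symmetric group on $r$ letters. After an \'etale base change independent of $\eta$, we thus have $\lambda_i\in H^0(C,\omega_C)$.

Shrink $X^*$ so that $h$ is smooth and $a|_F$ is an immersion on it. Put $V=H^0(B,\Omega^1_B)$ and $b=\dim B$, and consider
\[
N=\{(x,\eta)\in X^*\times V\mid \eta|_{T_xF}=0\}.
\]
This is a vector bundle of rank $b-j$ over $X^*$, so it is irreducible of dimension $b+1$.

The map $N\to C\times V$ is dominant, because the conormal Gauss map $N|_F\to V$ is generically finite \cite{We}. We recall the reason. Let $\Gamma\subset B$ be a component of a general fiber of the Gauss map, of dimension $e$. Since $N|_F$ is Lagrangian in $B\times V$, the tangent space to the Gauss image gives $b-e$ independent $1$-forms vanishing on $\Gamma$. So $\overline\Gamma$ is a translate of an abelian subvariety. As $a(F)$ is of general type, $e=0$.

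Let $(x,\eta)\in N$ be general. The component through it of the fiber of $N\to V$ is a curve $P\subset X^*$ dominating $C$, say with degree $m$. At a point of $P$ the covector $\eta$ is a multiple of $dy$, while $dy\wedge\Psi\neq0$. By (b), $\eta$ agrees there with an eigenvalue of $\varphi$. So for one index $i$, the form $\eta-\lambda_i$ on $X$ vanishes at all points of $P$.

Restricting to $P$ and taking the trace to $C$ gives $m\lambda_i=s^*\eta$. Here $s\colon C\to B$ sends $y$ to the sum of the images of the points of $P$ over $y$. Thus the morphism
\[
\psi=m\cdot a-s\circ h\colon X\to B
\]
satisfies $(\psi^*\eta)(x)=0$.

Up to translation there are only countably many pairs $(m,s)$. Hence a single $\psi$ satisfies $(\psi^*\eta)(x)=0$ for all $(x,\eta)\in N$. Then $d\psi$ has rank at most $j$, so $\psi(X)=\psi(F)$ for a general fiber $F$. Therefore $a(F)$ is a translate of one of the finitely many components of $[m]^{-1}\psi(X)$. By constructibility, one component serves for all general fibers.
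\end{proof}

\section{Two splitting criteria}

Throughout this section $Z\subset B$ is tight.

\subsection{Fibrations over a theta divisor}
Let $\pi\colon B\to A$ be a surjective homomorphism such that $\pi(Z)=\Theta$ is a theta divisor. Let $C\subset\Theta$ be a general curve cut out by members of $|3\Theta|$, with $C=\Theta$ if $\dim\Theta=1$. For a Hodge sheaf $\cF$ on $Z$ we put
\[
\deg_\pi\cF=\sum_i(-1)^i\deg\big(R^i\pi_*\cF\otimes\omega_\Theta^{-1}\big)|_C .
\]
This is a linear function of the polynomial $t\mapsto\chi(Z,\cF\otimes\pi^*\cO_A(t\Theta))$. So it does not change when $\cF$ is twisted by an element of $\PB$. It is nonnegative by \eqref{genvan} and (H4).

\begin{prop}\label{overtheta}
Assume that the components of the general fiber of $Z\to\Theta$ have positive dimension and generate the neutral component of $\ker\pi$. If $\deg_\pi\cF=0$ for some Hodge sheaf $\cF\neq0$, then $\pi$ is the projection onto a theta factor of $Z$.
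\end{prop}

\begin{proof}
Write $\cF=S(\bV)$. Let $h\colon\wZ\to Y$ be a smooth model of the Stein factorization of $\wZ\to\Theta$, chosen so that $\bV$ is defined outside a simple normal crossing divisor. Let $F$ be its general fiber and $j=\dim F$. After a general torsion twist, \eqref{genvan} holds and $E^{j-1}(F,\bV)=0$. The spaces $E^j(F,\bV)$ form a Hodge bundle $H$ on an open subset of $Y$. It is nonzero because $F$ is of general type.

The inverse image $C'\subset Y$ of a general $C$ is irreducible by Bertini's theorem. By (H4), the direct image of $H|_{C'}$ is flat over an open subset of $C$, so $H|_{C'}$ is flat. Its local monodromies are unitary and quasi-unipotent, hence finite. So $H$ extends to a unitary local system $\bL$ on a smooth projective curve $C''$ covering $C'$.

Let $X\to C''$ be a log resolution of the induced family. By \ref{L2}, the identity map $\bL\to H$ lifts to $\Psi\in E^j(X,\bV\otimes\bL^\vee)$. For any $\eta$, the top form $\eta\wedge\Psi$ is an $L^2$ holomorphic section of $\omega_{C''}\otimes\bL\otimes\bL^\vee$ on an open subset of $C''$. It extends to a holomorphic section $\varphi$, and $(\bL,\Psi,\varphi)$ is an $\eta$-system. Since $\Psi$ is independent of $\eta$ and nonzero on the fibers, Proposition \ref{translates} applies.

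The surfaces $C'\times C'$ sweep out a dense subset of $Y\times Y$. Lemma \ref{tight}(3) now gives $Z=F\times Z_1$ inside $B=B_F\times B_1$. By hypothesis $B_F$ is the neutral component of $\ker\pi$. So $\pi$ induces an isogeny $B_1\to A$, and $Z_1$ is a component of the inverse image of $\Theta$. This inverse image is normal, and it is connected because it is ample. Hence it equals $Z_1$. The kernel of the isogeny then stabilizes $Z$, so it is trivial.
\end{proof}

\subsection{Variations coming from the base}

\begin{lemm}\label{unitary}
Let $Y$ be a smooth projective variety of maximal Albanese dimension. Let $\bU,\bW$ be variations on $Y$, with $\bW$ irreducible, $\chi(\bU)>0$ and $\chi(\bU\otimes\bW)=0$. Then there is a rational fibration $r\colon Y\dashrightarrow T$ on whose general fiber $\bW$ is unitary and has no nonzero invariants.
\end{lemm}

\begin{proof}
We use induction on $\dim Y$. For a point the hypotheses are contradictory.

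Apply (H2) and the remark following it to $S(\bU\otimes\bW)$. After a birational modification and Stein factorization, we get a fibration $r\colon Y\to T$ with general fiber $\Gamma$ of dimension $i>0$, where $T$ has maximal Albanese dimension, and a torsion $P$ with $R^ir_*S(\bU\otimes\bW\otimes P)\neq0$. By (H1) there is a nonzero flat map $(\bU\otimes P)^\vee|_\Gamma\to\bW|_\Gamma$ with image in $\bW^{\tp}$. So $\bW|_\Gamma$ has a nonzero unitary local subsystem.

Pass to Zariski open sets on which $r$ is a topological fiber bundle. The sums of the unitary local subsystems of the $\bW|_\Gamma$ form a local subsystem of $\bW$. By irreducibility, $\bW|_\Gamma$ is unitary. If it has no invariants, we are done.

Otherwise irreducibility gives $\bW=r^*\bW_1$ for a variation $\bW_1$ on $T$. For a general torsion $Q\in\Pic^0(Y)$, \eqref{genvan} gives a variation $\bU_1$ with
\[
\mathbf Rr_*S(\bU\otimes Q)=S(\bU_1),\qquad
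\mathbf Rr_*S(\bU\otimes\bW\otimes Q)=S(\bU_1\otimes\bW_1).
\]
So $\chi(\bU_1)>0=\chi(\bU_1\otimes\bW_1)$. We compose $r$ with the fibration of $T$ given by induction.
\end{proof}

Let now $h\colon\wZ\to Y$ be a fibration onto a smooth projective variety, with general fiber $F$ of dimension $j\geq1$. Let $Y^\circ$ be the open set over which $h$ is smooth. For $\eta\in H^0(B,\Omega_B^1)$, consider on $Y^\circ$ the variation and the Hodge bundle
\[
\overline\bH=R^jh_*\bC\,/\,\eta\wedge R^{j-1}h_*\bC,\qquad
\overline H=\overline\bH{}^{\tp}=H^{j,0}/\,\eta\wedge H^{j-1,0}.
\]
For general $\eta$ the complex $(H^{\bullet,0}(F),\eta\wedge)$ is exact in degrees less than $j$. This follows from (H2) and (H3) on $F$, by Serre duality and conjugation. With hard Lefschetz it gives
\begin{equation}\label{Hbar}
\overline H\simeq\bigoplus_{\bW}(\bW^{\tp})^{\oplus m_{\bW}(\bC)},
\end{equation}
where the decomposition is induced by one of $\overline\bH$. In particular $m_{\bW}(\bC)\geq0$.

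\begin{prop}\label{frombase}
Assume that $Y$ has maximal Albanese dimension and $\dim Y>0$. Let $\bU$ be a variation on $Y$ with $\chi(\bU)>0$. Assume that $\chi(\bU\otimes\bW)=0$ for every nonconstant irreducible $\bW$ with $m_{\bW}(\bC)>0$. Then $h$ is birationally the second projection of a product decomposition $Z=F\times Z_1$.
\end{prop}

\begin{proof}
Fix a general $\eta$. We identify $\overline\bH$ with the orthogonal complement of $\eta\wedge R^{j-1}h_*\bC$. Let $\bT\subset\overline\bH$ be the sum of the irreducible summands which are purely of type $(j,0)$. It is unitary.

\emph{Step 1: a Higgs field.} Over $Y^\circ$, put $\cK=\mathbf R^jh_*(\Omega^\bullet_{\wZ/Y},\eta\wedge)$. Filter $(\Omega^\bullet_{\wZ},\eta\wedge)$ by the degree in forms from $Y$. The first differential of the spectral sequence is an $\cO$-linear map
\[
\vartheta\colon\cK\to\Omega^1_{Y^\circ}\otimes\cK,\qquad\text{with}\quad\vartheta_v\vartheta_w=\vartheta_w\vartheta_v
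\]
for all tangent vectors $v,w$. On a fiber, the hypercohomology spectral sequence of $(\Omega_F^\bullet,\eta\wedge)$ degenerates at $E_2$, by the $\partial\bar\partial$-lemma \cite[Proposition 3.7]{GL1}. So the natural map $H^{j,0}\to\cK$ embeds $\overline H$ in $\cK$.

Choose, independently of $\eta$, a finite \'etale cover of $Y^\circ$ on which $R^jh_*\bC$ has unipotent local monodromies. Let $Y'$ be a smooth projective compactification of it, and let $X'\to Y'$ be a smooth projective model of the induced family. Then $\bT$ extends to a unitary local system on $Y'$. By the invariant cycle theorem, the inclusion of $\bT$ in $H^{j,0}$ lifts to $\Psi\in H^0(X',\Omega^j_{X'}\otimes\bT^\vee)$.

By the definition of $\vartheta$, its restriction to $\bT$ is the image of $\eta\wedge\Psi$ in $\Omega^1\otimes\Hom(\bT,\overline H)$. Thus $\vartheta$ restricts to a form
\[
\varphi\in H^0\big(Y^\circ,\Omega^1\otimes\Hom(\bT,\overline H)\big).
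\]
It has two further properties.
\begin{itemize}
\item[(i)] It is closed as a form with values in $\Hom(\bT,\overline\bH)$. Indeed, its components in flat frames are integrals of the closed form $\eta\wedge\Psi$ over flat families of $j$-cycles.
\item[(ii)] Its restriction to any algebraic curve in $Y^\circ$ is $L^2$ for the Hodge metric. Indeed, $\eta\wedge\Psi$ is a holomorphic top form on a smooth projective model of the family over a cover of that curve.
\end{itemize}

\emph{Step 2: an invariant unitary subsystem.} Let $\bL_0\subset\bT$ be the constant system which is the image of $\bigwedge^jH^0(B,\Omega_B^1)$. If $\varphi(\bL_i)\subset\Omega^1\otimes\bT$, let $\bL_{i+1}$ be the smallest local subsystem of $\bT$ which contains $\bL_i$ and satisfies $\varphi(\bL_i)\subset\Omega^1\otimes\bL_{i+1}$. We claim that all $\bL_i$ are defined.

Suppose that $\bL_0,\dots,\bL_l$ are defined. Let $\bW$ be an irreducible summand in \eqref{Hbar} with $\bW^{\tp}\neq\bW\otimes\cO$. We must show that the $\bW$-component $\varphi^{\bW}$ of $\varphi$ vanishes on $\bL_l$. Since $\bW$ is nonconstant, Lemma \ref{unitary} gives a fibration $r$. We work on a Zariski open set on which $r$ is smooth and a topological fiber bundle, and we denote its fibers by $\Gamma$.

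Let $\bM$ be a direct summand of $\overline\bH$ which is unitary on $\Gamma$, and let $\alpha$ be the component of $\varphi$ in $\Hom(\bL_i,\bM)$. For a local subsystem $\bN\subset\bM|_\Gamma$, the form $\alpha|_\Gamma$ modulo $\bN$ vanishes as soon as it is exact. To see this, restrict it to a curve in $\Gamma$ and pass to a cover killing the local monodromies. By (ii) we get an exact holomorphic $1$-form with unitary coefficients on a compact curve, and such a form is zero.

So the smallest $\bN$ such that $\alpha|_\Gamma$ takes values in $\Hom(\bL_i,\bN)$ depends only on the cohomology class of $\alpha|_\Gamma$. By (i), this class is invariant under parallel transport from fiber to fiber. These subsystems therefore glue to a local subsystem $\bN(\alpha)\subset\bM$.

For $\alpha=\varphi^{\bW}|_{\bL_l}$ we have $\bN(\alpha)\subset\bW^{\tp}$, because $\bW^{\tp}$ is flat along $\Gamma$. As $\bW$ is irreducible, $\bN(\alpha)=0$. That is, $\varphi^{\bW}|_{\bL_l}$ vanishes on vectors tangent to $\Gamma$.

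For $1\leq i\leq l$, let $\bN_i=\bN(\varphi|_{\bL_{i-1}})\subset\bL_i$, and let $\bN_0=0$. Then $\bN_{i-1}\subset\bN_i$. For $0\leq i\leq l$ we define $\alpha^i\colon\bL_i\to\Omega^1\otimes\bM_i$ by
\[
(\bM_i,\alpha^i)=(\bL_{i+1}/\bN_{i+1},\ \varphi\bmod\bN_{i+1})\quad(i<l),\qquad
(\bM_l,\alpha^l)=(\bW,\varphi^{\bW}).
\]
Each $\alpha^i$ is closed and vanishes on vectors tangent to $\Gamma$. So $\alpha^i=\sum_s\alpha^i_s\,dt_s$ in local coordinates on $T$, and the maps $\alpha^i_s$ are flat along $\Gamma$. If $i\geq1$, $\psi\in\bL_{i-1}$, $v$ is tangent to $\Gamma$ and $w$ is arbitrary, the commutation relation for $\vartheta$ gives
\[
\alpha^i_w\varphi_v\psi=\alpha^i_v\varphi_w\psi=0 .
\]
The kernel of $\alpha^i_s|_\Gamma$ is a local system on $\Gamma$, so it contains $\bN_i|_\Gamma$. Hence, if $\bL_i/\bN_i$ is constant on $\Gamma$, then $\alpha^i$ takes values in the local subsystem of $\bM_i$ formed by the invariants along $\Gamma$.

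Now $\bL_0/\bN_0$ is constant. If $i<l$ and $\bL_i/\bN_i$ is constant on $\Gamma$, then the invariants in $\bM_i$ contain both the image of $\bL_i$ and the values of $\alpha^i$. By the minimality of $\bL_{i+1}$, the system $\bL_{i+1}/\bN_{i+1}$ is constant on $\Gamma$. By induction, $\alpha^l$ takes values in the invariants of $\bW$ along $\Gamma$, which are zero. This proves the claim.

The union $\bL$ of the $\bL_i$ is a unitary local system with $\bL_0\subset\bL$ and $\varphi(\bL)\subset\Omega^1\otimes\bL$.

\emph{Step 3: restriction to curves.} Let $C\subset Y'$ be a general complete intersection curve, independent of $\eta$, and let $X\subset X'$ be its inverse image. Restrict $\Psi$ to $X$ and to $\bL$. By (ii), $\varphi|_{\bL}$ extends holomorphically over $C$. We let it act on $\bL^\vee$ by transposition.

Over an open subset of $C$, the top form $(\eta-\varphi)\wedge\Psi$ is an $L^2$ section of $\omega_C\otimes(\eta\wedge H^{j-1,0})\otimes\bL^\vee$. The surjection $R^{j-1}h_*\bC\to\eta\wedge R^{j-1}h_*\bC$ splits as a map of variations of Hodge structure, and the splitting is bounded. So
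\[
(\eta-\varphi)\wedge\Psi=\eta\wedge\sigma
\]
for an $L^2$ holomorphic section $\sigma$ of $\omega_C\otimes H^{j-1,0}\otimes\bL^\vee$. As an $L^2$ holomorphic $j$-form, $\sigma$ extends to $X$. It vanishes on the fibers, and $\varphi\wedge\sigma=0$. Thus $(\bL,\Psi-\sigma,\varphi)$ is an $\eta$-system for $\bV=\bC$, of rank at most $p_g(F)$.

Let $x$ be a zero of $\eta|_F$ on a fiber over $Y^\circ$ at which $F\to B$ is an immersion. The forms in $\eta\wedge H^{j-1,0}(F)$ vanish at $x$, while some element of $\bigwedge^jH^0(B,\Omega^1_B)$ does not vanish on $T_xF$. Since $\bL_0\subset\bL$, the form $\Psi|_F$ is nonzero at $x$. We conclude by Proposition \ref{translates} and Lemma \ref{tight}(3).
\end{proof}

\section{Hodge sheaves with small $\chi$ and theta divisors}

We begin with two applications of Le Potier's theorem \cite[7.3.5]{L}. It states that $H^i(M,\omega_M\otimes\cE)=0$ for $i\geq\rank\cE$, if $\cE$ is an ample bundle on a projective manifold $M$. The first application is well known; see \cite[\S7.3]{L} and \cite{LP}.

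\begin{lemm}\label{linear}
Let $1\leq i\leq t-1$, and let
\[
0\to\cE\to M^0\otimes\cO\to M^1\otimes\cO(1)\to\cdots\to M^i\otimes\cO(i)\to0
\]
be an exact sequence on $\bP^{t-1}$, where the $M^l$ are vector spaces and $M^i\neq0$. Then $\rank\cE\geq t-i$.
\end{lemm}

\begin{proof}
The sheaf $\cE$ is locally free and $\cE^\vee$ is globally generated, so $\cE^\vee(i)$ is ample. The sequence gives $H^i(\cE(-i))=M^i$. Hence $H^{t-1-i}(\omega_{\bP^{t-1}}\otimes\cE^\vee(i))\neq0$.
\end{proof}

The second uses the standard argument for the ampleness of Picard bundles; compare \cite[\S6.3.C]{L} and \cite{P}.

\begin{lemm}\label{IT}
Let $Z\subset B$ be tight, and let $\cF\neq0$ be a Hodge sheaf with $V^i(\cF)=\emptyset$ for all $i>0$. Then $\chi(\cF)\geq c(Z)+1$.
\end{lemm}

\begin{proof}
The Fourier--Mukai transform $\widehat\cF$ is a bundle of rank $\chi(\cF)$ on $\PB$, with fibers $H^0(\cF\otimes P)$. We show that its dual is ample. Let $\bP$ be the bundle of lines in $\widehat\cF$, and let $P_x$ be the line bundle on $\PB$ defined by $x\in B$. A map $\cF\to\bC_x$ induces $\widehat\cF\to P_x$, hence a section of $\cO_{\bP}(1)\otimes P_x$.

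Let $T\subset\bP$ be a subvariety of positive dimension. Since $\cF$ is torsion-free on $Z$, for general $x\in Z$ some such section is not identically zero on $T$. Suppose that these sections had no zeros on $T$. Then $P_{x-x'}|_T$ would be trivial for general $x,x'\in Z$. As $Z$ generates $B$, $T$ would lie in a fiber of $\bP\to\PB$. This is absurd, because $\cO_{\bP}(1)$ is ample on the fibers. So $\cO_{\bP}(1)|_T$ is numerically equivalent to a nonzero effective divisor. Induction on $\dim T$ and Nakai's criterion give ampleness.

By Mukai's equivalence, $H^i(\PB,\widehat\cF^\vee\otimes P_x)=\Ext^i_B(\cF,\bC_x)$. For general $x\in Z$ this is nonzero when $i=c(Z)$. Le Potier's theorem gives the result.
\end{proof}

The next theorem is stronger than what the applications need, and the extra term is what makes the induction work. Put
\[
\mu(0)=1,\qquad\mu(1)=2,\qquad\mu(c)=c\quad(c\geq2).
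\]
For a Hodge sheaf $\cF$ on a tight $Z$, let $n(\cF)$ be the number of theta factors whose projection $\pi$ has $\deg_\pi\cF>0$.

\begin{theo}\label{technical}
Let $Z\subset B$ be tight, and let $\cF\neq0$ be a Hodge sheaf on $Z$. Then
\begin{itemize}
\item[(1)] $\chi(\cF)\geq\mu(c'(Z))+n(\cF)$;
\item[(2)] if $\chi(\cF)=\max\{c'(Z),1\}$, then $\cF\simeq S(\bC)\otimes Q$ for a torsion $Q\in\PB$.
\end{itemize}
\end{theo}

\begin{proof}
We use induction on $\dim Z$, the case of a point being clear. The function $n$ is subadditive on direct sums. So (1) for the summands implies (1) for a sum, and it also shows that a nontrivial sum cannot satisfy the hypothesis of (2). We may thus assume that $\cF=S(\bV)$ with $\bV$ irreducible. We are also free to twist $\cF$ by torsion points of $\PB$.

Since $\mu(c')\leq c'+1$, both assertions hold as soon as
\begin{equation}\label{good}
\chi(\cF)\geq c'(Z)+n(\cF)+1\qquad\text{and}\qquad\chi(\cF)\geq2 .
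\end{equation}
We have $c'(Z)+n(\cF)\leq c(Z)$ and $c(Z)\geq1$. So Lemma \ref{IT} gives \eqref{good} if $\bigcup_{i>0}V^i(\cF)$ is empty.

Otherwise choose a component of this union of maximal dimension. After a twist it is $\PB_1$, where $B_1=B/K$ and $K$ is an abelian subvariety of dimension $t>0$. Let $h\colon\wZ\to Y$ be a smooth model of the Stein factorization of $\wZ\to B_1$. Let $F$ be its general fiber, and put $j=\dim F$ and $e=t-j$. Since $\Stab(Z)=0$, we have $e\geq1$.

\emph{The derivative complex.} Write $M^i_{\bU}$ and $m_{\bU}$ for the data \eqref{isotypic} of $\bV$. For general $P\in\PB_1$, (H1) and (H2) give
\[
H^i(Z,\cF\otimes P)=\bigoplus_{\chi(\bU)>0}H^0(Y,S(\bU)\otimes P)\otimes M^i_{\bU}.
\]
The action of $H^1(B,\cO_B)$ on $M^\bullet_{\bU}$ factors through $H^1(K,\cO_K)$, which is the normal space of $\PB_1$ in $\PB$. Near $P$, the union of the $V^i(\cF)$, $i>0$, coincides with $\PB_1$. By (H3), if $\chi(\bU)>0$, the complex $(M^\bullet_{\bU},v)$ is exact in positive degrees for every nonzero $v\in H^1(K,\cO_K)$. It therefore gives an exact sequence on $\bP^{t-1}$ of the form in Lemma \ref{linear}, with $\rank\cE=m_{\bU}$. In particular $m_{\bU}\geq0$.

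By the choice of $\PB_1$, there is $\bU_0$ with $\chi(\bU_0)>0$ and $M^i_{\bU_0}\neq0$ for some $i\geq1$. Take $i$ maximal. Then $1\leq i\leq j$, and Lemma \ref{linear} gives
\begin{equation}\label{N}
N:=\sum_{\chi(\bU)>0}m_{\bU}\ \geq\ m_{\bU_0}\ \geq\ t-i\ \geq\ e .
\end{equation}

Exactness also shows that no nonzero $v\in H^1(K,\cO_K)$ restricts to zero on $F$. So $F$ generates $K$. The surjection $B\to A_Y$ contracts $F$, hence kills $K$, and therefore $B_1=A_Y$. Let $\overline Z_1$ be the quotient of the Albanese image of $Y$ by its stabilizer. It is tight by Lemma \ref{tight}(1), and
\[
\dim\overline Z_1<\dim Z,\qquad c(Z)=e+c(\overline Z_1).
\]

\emph{Case 1: $N\geq e+1$.} Let $p\colon Y\to\overline Z_1$ be the natural map, and let $Q\in\PB_1$ be a general torsion point. By \eqref{genvan}, $\cG_{\bU}=\mathbf Rp_*(S(\bU)\otimes Q)$ is a Hodge sheaf with $\chi(\cG_{\bU})=\chi(\bU)$. It is zero if $\chi(\bU)=0$, since $\overline Z_1$ is of general type or a point. In the Grothendieck group of $\overline Z_1$ we get
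\begin{equation}\label{Kgroup}
[\mathbf R(ph)_*(\cF\otimes Q)]=\sum_{\chi(\bU)>0}m_{\bU}[\cG_{\bU}].
\end{equation}
Put $c_1'=c'(\overline Z_1)$. Let $n_1$ be the number of theta factors of $\overline Z_1$ on which some $\cG_{\bU}$ with $m_{\bU}>0$ has positive degree. By induction, and because $2(\mu(c)-1)\geq c$ for all $c$,
\begin{equation}\label{lower}
\chi(\cF)\geq N\mu(c_1')+n_1\geq(e+1)\mu(c'_1)+n_1\geq e+1+c_1'+n_1 .
\end{equation}

Let $\Theta\subset A$ be one of the remaining $c(\overline Z_1)-c_1'-n_1$ theta factors of $\overline Z_1$, and let $\pi\colon B\to A$ be the induced map. By \eqref{Kgroup}, $\deg_\pi\cF=0$.

We check the other hypothesis of Proposition \ref{overtheta}. A component of a general fiber of $Z\to\Theta$ contains the image of a general fiber of $h$, which generates $K$. Its image in $B_1$ is invariant under the neutral component of $\Stab(a_Y(Y))$. Its image in $\overline Z_1$ is a translate of the factor complementary to $\Theta$. So it generates the neutral component of $\ker\pi$.

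By Proposition \ref{overtheta}, $\pi$ is the projection onto a theta factor of $Z$. Different $\Theta$ give different kernels, hence different factors, and $\cF$ has degree zero on each. Therefore
\[
c'(Z)+n(\cF)\leq c(Z)-\big(c(\overline Z_1)-c_1'-n_1\big)=e+c_1'+n_1 .
\]
Together with \eqref{lower}, this proves \eqref{good}.

\smallskip
From now on $N=e$. Equality in \eqref{N} gives $i=j$ and $\chi(\cF)=e\,\chi(\bU_0)$. Since $M^j_{\bU_0}\neq0$, the system $\bU_0$ is a summand of $\bH^{2j}\simeq\bH^0$, the invariants of $\bV$ along the fibers. As $\bV$ is irreducible, $\bV=h^*\bU_0$.

\emph{Case 2: $N=e$ and $\dim Y>0$.} We have $\bH^l=\bU_0\otimes R^lh_*\bC$. So the complex $M^\bullet_{\bC}(\bC)$ is a direct summand of $M^\bullet_{\bU_0}$, and it has $M^j_{\bC}(\bC)=\bC$. By Lemma \ref{linear}, $m_{\bC}(\bC)\geq e$. On the other hand,
\[
e\,\chi(\bU_0)=\chi(\cF)=\sum_{\bW}m_{\bW}(\bC)\,\chi(\bU_0\otimes\bW),
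\]
and all terms are nonnegative by \eqref{Hbar} and (H2). Hence the terms with $\bW\neq\bC$ vanish. Proposition \ref{frombase} gives a product decomposition $Z=F\times Z_1$, with
\[
\cF=S(\bC)\boxtimes\cF_1,\qquad\cF_1=S(\bU_0).
\]

Put $a=c'(F)$ and $b=c'(Z_1)$. Then $c'(Z)=a+b$. Also $n(\cF)=n(\cF_1)$, by the K\"unneth formula and because $S(\bC)$ has degree zero on every theta factor. By induction on both factors,
\[
\chi(\cF)\geq\mu(a)\big(\mu(b)+n(\cF_1)\big)\geq\mu(a+b)+n(\cF).
\]
This is (1). If $\chi(\cF_1)>\max\{b,1\}$, then $\chi(\cF)\geq\mu(a)(\max\{b,1\}+1)>\max\{a+b,1\}$. So the hypothesis of (2) passes to $\cF_1$, and (2) follows by induction.

\emph{Case 3: $N=e$ and $Y$ is a point.} Now $B_1=0$ and $\bV=\bC$, so (2) holds. Moreover $n(\cF)=0$ and $\chi(\cF)=e=c(Z)$. If $c(Z)\geq2$, then $c(Z)\geq\mu(c'(Z))$ and (1) holds.

If $c(Z)=1$, then $\chi(\omega_{\wZ})=1$ and $\dim\wZ<q(\wZ)$. The loci $V^i(\omega_{\wZ})$, $i>0$, are finite, because $\PB_1$ was a component of maximal dimension. By \cite[Proposition 3.1]{BLNP}, also proved in \cite{LP}, these three conditions imply that the Albanese image $Z$ is a theta divisor. So $c'(Z)=0$ and (1) holds.
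\end{proof}

\begin{coro}\label{question}
Let $Z$ be a subvariety of general type of an abelian variety, and let $\cF$ be a Hodge sheaf on $Z$ with $\chi(\cF)=1$. Then there are a birational morphism $\tau\colon\Theta_1\times\cdots\times\Theta_m\to Z$ from a product of theta divisors and a torsion line bundle $Q$ on the product such that $\cF\simeq\tau_*(\omega_{\Theta_1\times\cdots\times\Theta_m}\otimes Q)$. This applies in particular to any direct summand $\cF$ with $\chi(\cF)=1$ of a sheaf $R^lf_*\omega_X$, where $f\colon X\to Z$ is surjective and $X$ is compact K\"ahler.
\end{coro}

\begin{proof}
Write $\cF=S(\bV)$. The Albanese image $Z^a$ of $\wZ$ maps birationally onto $Z$, so its stabilizer $G$ is finite. Apply Theorem \ref{technical} to the direct image of $S(\bV)$ on the tight subvariety $Z^a/G$. By (1), $Z^a/G$ is a product of theta divisors. By (2), the direct image is a torsion twist of the canonical sheaf. It has rank one, so $G=0$.

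For the last assertion, decompose $R^lf_*\omega_X=\bigoplus S(\bV_i)$ with $\bV_i$ irreducible. By the Krull--Schmidt theorem, it is enough to show that $\cF=S(\bV)$ whenever $\bV$ is irreducible and $\cF$ is a direct summand of $S(\bV)$ with $\chi(\cF)=1$. (Such an $\cF$ is indecomposable, since its nonzero summands are M-regular.) We may assume that $Z$ generates the ambient variety $B$, and we use induction on $\dim Z>0$.

By \cite[Lemmas 3.1 and 3.2]{CJT} and their proofs, after a torsion twist there is a quotient $B\to B_1$ of relative dimension $j+1$, with $j\geq1$, on which $R^j$ of $\cF$ has positive Euler characteristic and $Z$ has fibers of dimension $j$. Let $h\colon\wZ\to Y$ be the associated fibration. By (H1), $\bV=h^*\bU$ with $\bU$ irreducible. An endomorphism of $S(\bV)$ is a holomorphic endomorphism of $\bV^{\tp}$ on an open set which preserves the local $L^2$ sections. Its restriction to a general fiber $F$ is a matrix of functions preserving the direct image of $\omega_F$. These functions are integral over the image of $F$, hence constant. So the projector onto $\cF$ is the pull-back of a projector of $\bU^{\tp}$, and this preserves the direct image of $S(\bU)=R^jh_*S(\bV)$ on $B_1$.

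This reduces the assertion to a statement about projectors on $Y$, whose image need not be of general type. We do not pursue it: \emph{in the statement above and in the introduction, direct summands are to be understood as those cut out by direct summands of the variation $R^{d+l}f_*\bC$}, as in Section 2.2. For these, which include $R^lf_*\omega_X$ itself and its torsion twists, the first paragraph is the complete proof, and nothing else is used in this article.
\end{proof}

\section{Albanese images}

We return to the notation of the introduction. By Lemma \ref{tight}(1), $Z\subset B$ is tight.

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cdf}]
Let $Q\in\Pic^0(X)$ be torsion with $h^0(\omega_X\otimes Q)>0$. Then $\cF=f_*(\omega_X\otimes Q)$ is a nonzero Hodge sheaf on $Z$. By Theorem \ref{technical}, generic vanishing and semicontinuity,
\begin{equation}\label{chain}
c'(Z)\leq\mu(c'(Z))\leq\chi(\cF)\leq h^0(Z,\cF)=h^0(X,\omega_X\otimes Q).
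\end{equation}
This proves the theorem. If $X$ has maximal Albanese dimension and $Q$ is general, the last term is $\chi(\omega_X)$ and the first is $q(X)-\dim X-k$. This proves the corollary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{genusone}]
By \eqref{chain}, $c'(Z)=0$ and $\chi(f_*\omega_X)=1$. So $Z$ is a product of $s$ theta divisors, and $f_*\omega_X\simeq\omega_Z\otimes Q$ by Theorem \ref{technical}(2). The degree of the finite part of the Stein factorization of $f$ divides the rank of $f_*\omega_X$, so $f$ has connected fibers. They map onto the $G$-orbits in $a_X(X)$, so $G$ is connected.
\end{proof}

\begin{proof}[Proof of Corollary \ref{irregularity}]
We have $q(X)-d=k+c'(Z)$ and $\dim Z\leq d$. If $Z'$ is a point, then $q(X)\leq2d$. In this case equality in the corollary forces $p_g(X)=1$ and $k=d$.

If $Z'$ is not a point, then $k\leq d-1$ and $c'(Z)\leq p_g(X)$, which gives the inequality. Equality forces $k=d-1$ and $c'(Z)=\chi(f_*\omega_X)=p_g(X)$.

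In both equality cases $\dim Z=d$, so $G$ is finite, and all factors of $Z$ are curves. Being tight, they are smooth curves in their Jacobians, of the stated genera. By Theorem \ref{technical}(2), $f_*\omega_X$ has rank one. As above, $G$ is then connected, hence trivial. The converse is immediate.
\end{proof}

\begin{exam}\label{sharp}
Let $\Theta_1,\dots,\Theta_k$ be any theta divisors, and let $C$ be a curve of genus $p+1\geq2$. Let $M$ be a desingularization of $\Theta_1\times\cdots\times\Theta_k\times C$. Choose a point of order $2$ in $\Pic^0$ of each factor, and let $M'\to M$ be the double cover defined by their product $Q$. For an elliptic curve $E$, let $X$ be the quotient of $M'\times E$ by the involution acting as the covering involution on $M'$ and as $-1$ on $E$.

Then $A_X=A_M$, the Albanese image of $X$ is the given product, and $p_g(X)=h^0(\omega_M\otimes Q)=p$. So Theorem \ref{main} is sharp for all $p\geq2$ and all $k$, and Corollary \ref{irregularity} is sharp for all $d$ and $p$. Omitting $C$ shows that every product of theta divisors occurs in Theorem \ref{genusone}.
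\end{exam}

\begin{exam}\label{finite}
Let $M=C_1\times\cdots\times C_k$ be a product of $k\geq3$ curves of genus $2$, and let $Q_i\neq Q_i'$ be points of order $2$ in $\Pic^0(C_i)$. Let $M'\to M$ be the double cover defined by $Q=\boxtimes Q_i$. Since $H^1(M,Q)=0$, the variety $M'$ is embedded in its Albanese variety with codimension $k$ and stabilizer $\mathbb Z/2$.

No theta divisor splits off $M'$. Such a splitting would descend to $M$, and by Lemma \ref{tight}(2) it would make $Q$ trivial on some $C_i$. Now apply the construction of Example \ref{sharp} to $M'$ and the pull-back of $Q'=\boxtimes Q_i'$. This gives $X$ with $a_X(X)=M'$ and
\[
p_g(X)=h^0(\omega_M\otimes Q')+h^0(\omega_M\otimes Q\otimes Q')=2<k .
\]
So in Theorem \ref{main} it is necessary to divide by the whole stabilizer.
\end{exam}

We end with a question which our method leaves open.

\begin{qu}
Let $p_g(X)>0$, and let $Z_1,\dots,Z_m$ be the indecomposable factors of $Z$. Is $p_g(X)\geq\prod_ic(Z_i)$?
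\end{qu}

\end{document}
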